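\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\def\R{\mathbb R}\def\C{\mathbb C}\def\D{\mathbb D}
\def\T{\mathbb T}\def\Z{\mathbb Z}
\def\MM{\mathcal M}\def\GG{\mathcal G}\def\II{\mathcal I}
\def\eps{\varepsilon}\def\ov{\overline}
\def\KT{(\Theta H^2)^\perp}
\DeclareMathOperator{\dist}{dist}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[Optimal amplification in reverse Carleson embeddings]
{The optimal amplification in reverse Carleson embeddings for model spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
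\subjclass[2020]{30J05, 30H10, 46E22, 30C85}

\begin{document}

\begin{abstract}
Blandign\`eres, Fricain, Gaunard, Hartmann and Ross obtained a reverse
embedding of the model space $\KT$ into $L^2(\mu)$ by testing $\mu$ on the
Carleson windows whose $N$-fold amplification meets $\{|\Theta|<\eps\}$, for
some sufficiently large $N$. We show that the threshold for $N$, over all
inner functions, exceeds $2\log(1/\eps)$ by a positive quantity of exact order
$(\log(1/\eps))^{-2}$. The upper bound holds in every $L^p$, $0<p<\infty$, and
needs no direct embedding. We also prove a Nyquist-type theorem, with optimal
constant, for arbitrary inner functions.
\end{abstract}

\maketitle

\section{Introduction}

Write $H^2$ for the Hardy space of the unit disk $\D$, $m$ for normalized
Lebesgue measure on $\T=\partial\D$, and $M_+(\D^-)$ for the finite positive
Borel measures on the closed disk. The window over an arc $I\subset\T$ is
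\begin{equation}\label{window}
S(I)=\{z\in\D^-:\ z/|z|\in I,\ 1-|z|\le m(I)/2\}.
\end{equation}
By Carleson's theorem \cite{Ga}, $H^2$ embeds into $L^2(\mu)$ exactly when
$\mu(S(I))\lesssim m(I)$ for all arcs. The opposite norm inequality is
equivalent to $\mu(S(I))\gtrsim m(I)$ for all arcs. This is due to Lef\`evre
et al.\ \cite{LLQR} for Carleson measures, and to Hartmann, Massaneda, Nicolau
and Ortega-Cerd\`a \cite{HMNO} in general.

For the model space $\KT$ of a non-constant inner function $\Theta$, fewer arcs
need to be tested. Cohn \cite{Co} and Treil and Volberg \cite{TV} showed that
the direct embedding is governed by the windows meeting the sublevel set
\[
L(\Theta,\eps)=\{z\in\D:|\Theta(z)|<\eps\},\qquad 0<\eps<1.
\]
We say that $\mu$ gives a \emph{reverse embedding in $L^p$} if
\begin{equation}\label{RE}
\int_\T|f|^p\,dm\lesssim\int_{\D^-}|f|^p\,d\mu,
\qquad\forall f\in\KT\cap C(\D^-).
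\end{equation}
The continuous functions are dense in $\KT$ by a theorem of Aleksandrov (see
\cite{CMR}). So for $p=2$, \eqref{RE} extends to all of $\KT$ whenever the
direct embedding holds.

Volberg \cite{Vo} characterized \eqref{RE} for measures $w\,dm$ with bounded
$w$. For general measures the basic result is the main theorem of
\cite{BFGHR}. Let $NI$ be the arc concentric with $I$ of measure $Nm(I)$. If
$Nm(I)>1$, we take $NI=\T$ and keep the depth $Nm(I)/2$ in $S(NI)$. Consider the
condition
\begin{equation}\label{test}
\inf\Big\{\frac{\mu(S(I))}{m(I)}:\ S(NI)\cap L(\Theta,\eps)\ne\varnothing\Big\}>0.
\end{equation}

\begin{Theorem}[Blandign\`eres--Fricain--Gaunard--Hartmann--Ross; Baranov]
\label{old}
There is $N>1$ such that \eqref{test} implies \eqref{RE} with $p=2$, for every
$\mu\in M_+(\D^-)$ for which $\KT$ embeds into $L^2(\mu)$.
\end{Theorem}

The first proof in \cite{BFGHR} assumes that $L(\Theta,\eps)$ is connected.
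The second, due to Baranov, covers all $\Theta$ and gives an $N$ depending only
on $\eps$. Fricain, Hartmann and Ross \cite{FHR} extended the theorem to
$1<p<\infty$ without the direct embedding, and Hartmann, Jaming and Kellay
\cite{HJK} used that version to estimate sampling constants. These arguments
absorb an error term by means of Bernstein inequalities \cite{Ba}, and so they
need oversampling by a large unspecified factor. Sampling theorems with a sharp
constant are known for regular inner functions. Examples are Beurling's theorem
\cite{Be} and its extension by Marzo, Nitzan and Olsen \cite{MNO} to
meromorphic inner functions with doubling phase.

Let $N_p(\eps)$ be the infimum of the $N\ge1$ for which \eqref{test} implies
\eqref{RE} for all $\Theta$ and all $\mu$. Throughout the paper,
\[
\tau=\log(1/\eps).
\]
Suppose that $N<2\tau$ and $\Theta=z^n$ with $n$ large. The arcs in
\eqref{test} then have $m(I)>2(1-\eps^{1/n})/N>1/(n-1)$. The counting measure
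of the zeros of $z^{n-1}-1$ therefore satisfies \eqref{test} but not
\eqref{RE}. Hence $N_p(\eps)\ge2\tau$, and it is natural to guess that equality
holds for small $\eps$. We will see that this guess is correct up to an error
tending to zero, that it is nevertheless false, and how large the error is.

\section{Main results}

We take $\eps\le1/2$. For larger $\eps$, condition \eqref{test} only becomes
stronger, so that $N_p(\eps)\le N_p(1/2)$.

\begin{Theorem}\label{upper}
There is an absolute constant $C$ with the following property. Let
$0<p<\infty$, $0<\eps\le1/2$ and
\[
N\ge2\tau+\frac{C(1+1/p)^3}{\tau^2}.
\]
Then \eqref{test} implies \eqref{RE} for every non-constant inner function
$\Theta$ and every $\mu\in M_+(\D^-)$.
\end{Theorem}

The constant in \eqref{RE} depends only on $p$, $\eps$, $N$ and the infimum in
\eqref{test}. Our second result shows that the correction term is needed, even
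for the measures considered in Theorem \ref{old}.

\begin{Theorem}\label{lower}
For $1<p<\infty$ there is $c_p>0$ with the following property. If
$0<\eps\le1/2$ and $N=2\tau+c_p/\tau^2$, then there are a Blaschke product
$\Theta$ and a measure $\mu$ on $\T$ such that \eqref{test} holds and
$\|f\|_{L^p(\mu)}\lesssim\|f\|_{L^p(m)}$ on $\KT\cap C(\D^-)$, but \eqref{RE}
fails.
\end{Theorem}

\begin{Corollary}
For each $1<p<\infty$,
\[
N_p(\eps)-2\log\frac1\eps\asymp\Big(\log\frac1\eps\Big)^{-2},
\qquad0<\eps\le\tfrac12 .
\]
\end{Corollary}

We do not determine the coefficient of $\tau^{-2}$. For $p\le1$ our lower
bound is only $N_p(\eps)\ge2\tau$.

The factor $2$ reflects the normalization \eqref{window}, which is that of
\cite{BFGHR}. The next theorem has an intrinsic constant. Let
$\sigma(\Theta)$ be the set of $\zeta\in\T$ with
$\liminf_{z\to\zeta}|\Theta(z)|=0$. Let $d_\Theta(\zeta)$ be the distance from
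$\zeta$ to $\sigma(\Theta)\cup\Theta^{-1}(0)$. Note that $\int_I|\Theta'|\,dm$
counts the turns that $\Theta$ makes on $I$.

\begin{Theorem}\label{nyquist}
There is an absolute constant $C$ with the following property. Let
$0<p<\infty$, $A\ge C(1+1/p)$ and $0<\gamma<1$. Let $\Theta$ be a non-constant
inner function and $\mu\in M_+(\D^-)$. If $\mu(S(I))\gtrsim m(I)$ for all arcs
with
\[
\int_I\Big(|\Theta'|+\frac A{d_\Theta}\Big)dm\ge\gamma,
\]
then \eqref{RE} holds. (The integral is infinite if $I$ meets
$\sigma(\Theta)$.)
\end{Theorem}

The example $\Theta=z^n$ shows that this fails for every $\gamma>1$. For $p=2$
it also fails at $\gamma=1$, whatever $A$ is; see Remark \ref{endpoint}.

Our proofs use no Bernstein inequality. Near a point where $f$ is sampled,
either $f$ has a zero, or it is controlled by the sample. As in Beurling's work
\cite{Be}, we count the zeros by Jensen's formula, but we do so in the plane
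slit along the intervals where $f$ is controlled. Each gap between the slits
then costs a bounded number of zeros. Identity \eqref{entropy}, which measures
this cost, is classical; see \cite{JW,Ch}. In the counterexample, the
adjustment of periods by moving points in the gaps follows Widom \cite{Wi}, and
the accumulation of a gain over many scales is in the spirit of Wolff
\cite{Wo}.

Section \ref{prelim} collects the preliminaries, and Section \ref{scale}
contains a general criterion for \eqref{RE}. Theorems \ref{upper} and
\ref{nyquist} are deduced in Section \ref{proofs}. Theorem \ref{lower} is
proved in Section \ref{sharp}.

\section{Model spaces and Green functions}\label{prelim}

We lift everything to the upper half-plane $\C_+$ by $z=e^{iw}$, and identify
arcs with intervals, so that $|I|=2\pi m(I)$. Put
\[
\theta(w)=\Theta(e^{iw}),\qquad F(w)=f(e^{iw}),\qquad
E=\{x\in\R:e^{ix}\in\sigma(\Theta)\},
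\]
where $f\in\KT\cap C(\D^-)$. Then $\theta\ov F$ is the boundary value of a
function $F^\#\in H^\infty(\C_+)$. Across $\R\setminus E$, the function
$\theta$ continues by reflection, and $F$ continues by
$F(w)=\theta(w)\ov{F^\#(\ov w)}$. On $\R\setminus E$ we write
$\varphi'=|\theta'|=\partial_y\log(1/|\theta|)$ for the derivative of the
phase.

We denote the Poisson integral by $P[\cdot]$, the Hardy--Littlewood maximal
operator by $\MM$, and disks by $D(x,R)$. Recall that
$P[g](x+iR)\lesssim\MM g(x')$ when $|x'-x|\lesssim R$. The following lemma
applies to any inner function $\theta$ in $\C_+$ and any $F$ with
$F,\theta\ov F\in H^\infty(\C_+)$.

\begin{Lemma}\label{local}
Let $r>0$ and $x\in\R$. If $|\theta|\ge\eps_0$ on $D(x,R)\cap\C_+$, then
\[
\sup_{D(x,R/2)}|F|^r\lesssim\eps_0^{-r}P[|F|^r](x+iR).
\]
\end{Lemma}

\begin{proof}
Both $|F|^r$ and $|F^\#|^r$ are at most $P[|F|^r]$ in $\C_+$. The area mean of
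the Poisson kernel over the half-disk is at most a constant times the Poisson
kernel at $x+iR$. Now use the subharmonicity of $|F|^r$ in $D(x,R)$.
\end{proof}

Let $K\subset\R$ be a closed set whose complement consists of finitely many
bounded open intervals with disjoint closures. We call them the \emph{gaps}.
Fix $x_0$ in a gap $J_0$. Let $G(\cdot,\cdot)$ be the Green function of
$\C\setminus K$, extended by zero on $K$. Put $G=G(\cdot,x_0)$, and let
$\omega$ be harmonic measure at $x_0$.

The map $s=1/(w-x_0)$ takes $K\cup\{\infty\}$ onto a finite union $K'$ of
compact intervals, with endpoints $e_k$. It takes $\omega$ to the equilibrium
measure $\rho(t)\,dt$ of $K'$. We use the standard formulas (see \cite{Wi})
\begin{equation}\label{green}
G(w)=v_K+\int_{K'}\log|s-t|\,\rho(t)\,dt,\qquad
\rho(t)=\frac1\pi\,\frac{\prod_{J\ne J_0}|t-s_J|}{\prod_k|t-e_k|^{1/2}}.
\end{equation}
Here $v_K=-\log\operatorname{cap}K'$, and $s_J$ is the image of the unique
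critical point $c_J$ of $G$ in the gap $J$. Put
\[
g_J=G(c_J)=\max_JG,\qquad W=\sum_{J\ne J_0}g_J .
\]

\begin{Lemma}\label{G}
Let $x\in\R$ and $y>0$.
\begin{itemize}
\item[(i)] For $t>0$, the set $\{G>t\}$ meets each gap in an interval,
possibly empty. If $w$ lies on the circle with diameter $[x_0,x]$, then
$G(w)\ge G(x)$.
\item[(ii)] $P[G]=G$ in $\C_+$, and
$\omega(B)\ge\frac1{\pi y}\int_BG(t+iy)\,dt$ for Borel sets $B\subset K$.
\item[(iii)] $\frac25G(x+iy)\le G(x)+\int\log^+\frac y{|x-t|}\,d\omega(t)$.
\item[(iv)] We have
\begin{equation}\label{entropy}
\int_{K'}\rho\log\rho\,dt=W+v_K-\log\pi,
\end{equation}
and for every bounded Borel function $\psi\ge0$,
\begin{equation}\label{jensen}
\int_K\log\psi\,d\omega\le\log\int_K\frac{\psi(x)\,dx}{(x-x_0)^2}+W+v_K .
\end{equation}
\end{itemize}
\end{Lemma}

\begin{proof}
(i) By \eqref{green}, $G$ is concave in $s$ on each component of
$\R\setminus K'$, and increases with $|\Im s|$ on vertical lines. The circle in
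question is such a line.

(ii) The first claim follows from \eqref{green}, since $G$ is bounded near
$\infty$. The density of $\omega$ is $\pi^{-1}\partial_yG(t+i0)$, and
$G(t+iy)/y$ decreases in $y$.

(iii) Since $\Delta G=2\pi(\omega-\delta_{x_0})$, the right side is at least
the mean of $G$ over $\partial D(x,y)$. By symmetry and Harnack's inequality in
$\C_+$, this mean is at least $G(x+iy)$ times
$\frac2\pi\int_0^{\pi/2}\tan\frac\alpha2\,d\alpha=\frac2\pi\log2>\frac25$.

(iv) Integrate the logarithm of the formula for $\rho$ against $\rho\,dt$. Each
$s_J$ contributes $g_J-v_K$ and each $e_k$ contributes $v_K/2$. This gives
\eqref{entropy}. Jensen's inequality for $\psi/\rho$ gives \eqref{jensen}.
\end{proof}

\section{Scale functions}\label{scale}

\begin{Definition}
A \emph{scale function} for $\Theta$ is a $2\pi$-periodic function
$\ell:\R\to[0,\infty)$ with Lipschitz constant at most $1/100$ such that
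$\ell$ vanishes exactly on $E$, $\int_0^{2\pi}dx/\ell\ge1$, and $|\theta|$ is
bounded away from zero on $\bigcup_xD(x,20\ell(x))\cap\C_+$.
\end{Definition}

Partition each component of $\R\setminus E$ into closed intervals $I$ with
$\int_Idx/\ell=1$, called \emph{cells}. On $3I$ we have
$0.98\le\ell/|I|\le1.02$. Consequently a point lies in $3I$ for at most five
cells $I$.

Call a pair $(K,x_0)$ \emph{admissible} if $\R\setminus K$ is the interior of a
finite union of cells, $x_0\notin K$, and $\dist(x_0,K)\ge\ell_0/2$, where
$\ell_0=\ell(x_0)$. For such a pair put
\[
X=\int_\R\frac G\ell\,dx,\qquad G_0=v_K-\log\ell_0 .
\]
Since $K'\subset[-2/\ell_0,2/\ell_0]$, formula \eqref{green} gives
\begin{equation}\label{nearpole}
G_0\ge0,\qquad G(x)\le G_0+\log(2+\ell_0/|x-x_0|).
\end{equation}

\begin{Proposition}\label{criterion}
Let $0<p<\infty$ and $B=15+2/p$. Let $\ell$ be a scale function. Suppose that
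there are $\eta>0$ and $C_0$ such that every admissible pair satisfies
\begin{equation}\label{excess}
\int_\R G\Big(\frac1\ell-\frac{\varphi'}{2\pi}\Big)dx\ge BW+\eta X-C_0 .
\end{equation}
Let $0<\gamma<1$. If $\mu(S(I))\gtrsim m(I)$ for all arcs with
$\int_Idx/\ell\ge\gamma$, then \eqref{RE} holds.
\end{Proposition}

We need two lemmas. The second part of the first will be used to verify
\eqref{excess}. Call a gap $J\ne J_0$ \emph{$M$-short} if an endpoint $\alpha$
of $J$ satisfies $|\alpha-c_J|\le M\ell(c_J)$ and $\ell(\alpha)\ge\ell(c_J)/M$.

\begin{Lemma}\label{short}
Let $(K,x_0)$ be admissible.
\begin{itemize}
\item[(i)] For each $\eta>0$, $G_0\le\eta X+C(\eta)$.
\item[(ii)] The sum of $g_J$ over the $M$-short gaps is at most $C(M)$.
\end{itemize}
\end{Lemma}

\begin{proof}
(i) Let $R=2^k\ell_0$ with $k\ge0$. For real $t$, the mean of $\log|s-t|$ over
$s\in[\frac1{2R},\frac1R]$ is at least $-\log(4eR)$. So the mean of $G$ over
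$[x_0+R,x_0+2R]$ with respect to $2R(x-x_0)^{-2}dx$ is at least
$G_0-\log(4e2^k)$. This probability measure is at most $4\,dx/\ell$. Summing
over $k<n$ gives $4X\ge n(G_0-\log(4e2^n))$. Take $n\ge4/\eta$.

(ii) Put $\ell_J=\ell(c_J)$. Since $|c_J-x_0|\ge\ell_0/2$, we have
$\ell_J\le3|c_J-x_0|$. The circle with diameter $[x_0,c_J]$ therefore contains
a point $w$ with $\Im w=\ell_J/6$ and $|\Re w-c_J|\le\ell_J/6$. By Lemma
\ref{G}(i), $G(w)\ge g_J$. The cell $I\subset K$ adjacent to $\alpha$ has length
$\asymp_M\ell_J$. Harnack's inequality and Lemma \ref{G}(ii) now give
$\omega(I)\gtrsim_Mg_J$. A cell is adjacent to at most two gaps, and
$\omega(K)=1$.
\end{proof}

For a cell $I$, let $R_I$ be the open rectangle $I^\circ\times(-|I|,|I|)$. Put
$r=p/2$.

\begin{Lemma}\label{zeros}
Assume \eqref{excess}, and let $(K,x_0)$ be admissible. If $F$ has a zero
$z_I\in R_I$ for each cell $I\not\subset K$, then
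\[
|F(x_0)|^r\le C(p,\eta,C_0)\int_K|F(x)|^r\frac{\ell_0\,dx}{(x-x_0)^2}.
\]
\end{Lemma}

\begin{proof}
Let $U(w)=\log|F(w)|$ for $\Im w\ge0$, and $U(w)=\log|F^\#(\ov w)|$ for
$\Im w<0$. Near the gaps $U=\log|F|-\log^+|\theta|$, and there
$\Delta\log^+|\theta|=\varphi'\,dx$. Hence
\[
U(w)-\frac1{2\pi}\int G(w,t)\varphi'(t)\,dt+\sum_IG(w,z_I)
\]
is subharmonic and bounded above in $\C\setminus K$. In both half-planes $U$ is
dominated by the Poisson integral of $\log|F|$, and $F$ is continuous on $\R$.
So the upper limit of this function at $t\in K$ is at most $\log|F(t)|$.
Therefore
\begin{equation}\label{PJ}
\log|F(x_0)|\le\int_K\log|F|\,d\omega+\frac1{2\pi}\int G\varphi'\,dx-\sum_IG(z_I).
\end{equation}

Suppose that $x_0\notin3I$. Then $z_I$ lies on the circle with diameter
$[x_0,x]$, where $x=\Re z_I+(\Im z_I)^2/(\Re z_I-x_0)\in3I$. By Lemma
\ref{G}(i), $G(z_I)\ge\min_{3I}G$.

Let $T$ be a component of $\{G>t\}\cap\R$. At least $\int_Tdx/\ell$ cells meet
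$T$, and all but at most $15$ of them satisfy $3I\subset T$ and $x_0\notin3I$.
Integrate this count over $0<t<g_J$ for the gap $J\ne J_0$, and over
$0<t<G_0+\log3$ for $J_0$. By \eqref{nearpole},
$\int_{J_0}(G-G_0-\log3)_+\,dx/\ell$ is bounded by an absolute constant. Thus
\[
\sum_IG(z_I)\ge X-15(W+G_0)-C .
\]
Insert this into \eqref{PJ}, and apply \eqref{jensen} to $\psi=|F|^r$. Since
$rB=15r+1$, we get
\[
r\log|F(x_0)|\le\log\int_K\frac{|F|^r\ell_0\,dx}{(x-x_0)^2}
+r\Big(B(W+G_0)-\int G\Big(\frac1\ell-\frac{\varphi'}{2\pi}\Big)dx+C\Big).
\]
By \eqref{excess} and Lemma \ref{short}(i), the last term is bounded above.
\end{proof}

\begin{proof}[Proof of Proposition \ref{criterion}]
Let $f\not\equiv0$, and let $\tilde\mu$ be the periodic lift of $\mu$. Define
$g=|F|$ on $E$, and
\[
g(x)^p=\frac1{\ell(x)}\int_{D(x,10\ell(x))}|F|^p\,d\tilde\mu,\qquad x\notin E.
\]
We claim that
\begin{equation}\label{gnorm}
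\int_0^{2\pi}g^p\,dx\lesssim\int|f|^p\,d\mu .
\end{equation}
Off $E$ this is Fubini's theorem, since $\ell(x)\asymp\ell(\Re w)$ for
$w\in D(x,10\ell(x))$. For the integral over $E$, divide $\T$ into small equal
arcs. Those which meet $\sigma(\Theta)$ have $\int_Idx/\ell=\infty$, so the
hypothesis applies to them. Then use the uniform continuity of $f$.

Let $I$ be a cell, with center $x_I$, such that $F$ has no zero in $R_I$. Remove
from each end of $I$ a piece on which $\int dx/\ell=(1-\gamma)/2$. The
hypothesis, applied to the remaining interval $I'$, gives a point
$w_I\in I'\times[0,|I|/2]$ with $|F(w_I)|\lesssim g(x)$ for all $x\in3I$. By
Lemma \ref{local},
\[
M_I:=\sup_{D(x_I,4|I|)}|F|\lesssim(\MM|F|^r(x))^{1/r},\qquad x\in3I .
\]
The function $\log(M_I/|F|)$ is nonnegative and harmonic in $R_I$, and
$\dist(w_I,\partial R_I)\gtrsim_\gamma|I|$. Apply Harnack's inequality to pass
from $w_I$ to $D(x_I,|I|/4)$, and then the three circles theorem. We obtain
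$|F|\le M_I^{1-\beta}|F(w_I)|^\beta$ on $3I$, where $\beta=\beta(\gamma)\in(0,1)$.
Hence
\begin{equation}\label{holder}
|F|^r\lesssim\Phi:=(\MM|F|^r)^{1-\beta}g^{r\beta}
\end{equation}
on $3I$. The same inequality is clear on $E$.

Let $K_\infty$ be the union of $E$ and of all such cells. If $x_0\notin E$ and
$\dist(x_0,K_\infty)<\ell(x_0)/2$, then $x_0\in3I$ for one of these cells, and
\eqref{holder} holds at $x_0$. If $\dist(x_0,K_\infty)\ge\ell(x_0)/2>0$, exhaust
the other cells by finite families. Lemma \ref{zeros} and dominated convergence
then give
\[
|F(x_0)|^r\lesssim\int_{K_\infty}|F|^r\frac{\ell_0\,dx}{(x-x_0)^2}
\lesssim\MM\Phi(x_0).
\]
Thus $|F|^r\lesssim\Phi+\MM\Phi$ everywhere. Take $L^2$ norms over a period. The
maximal theorem and H\"older's inequality yield
$\|F\|_p^r\lesssim\|F\|_p^{r(1-\beta)}\|g\|_p^{r\beta}$. Together with
\eqref{gnorm}, this proves \eqref{RE}.
\end{proof}

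\section{Reverse embeddings for $\KT$ -- proofs of Theorem \ref{upper} and
Theorem \ref{nyquist}}\label{proofs}

We will use repeatedly that, for $J\ne J_0$ and $0<R\le\dist(c_J,K)$,
\begin{equation}\label{harnack}
G(x)\ge g_J\Big(\frac{R-|x-c_J|}{R+|x-c_J|}\Big)^{1/2},\qquad|x-c_J|<R .
\end{equation}
This is Harnack's inequality in the plane slit along
$\{x\in\R:|x-c_J|\ge R\}$.

Let $L=\{w\in\C_+:|\theta(w)|<\eps\}$. For $x\in\R$ and $a,y>0$, put
\[
h_a(x)=\inf_{w\in L}\max\Big(\Im w,\frac{|\Re w-x|}a\Big),\qquad
d_y(x)=\inf\{|\Re w-x|:w\in L,\ \Im w<y\},
\]
with $\inf\varnothing=\infty$. Then $h_a$ is $(1/a)$-Lipschitz and vanishes
exactly on $E$. Also $h_a(x)<y$ if and only if $d_y(x)<ay$, so that
\begin{equation}\label{layer}
\frac1{h_a(x)}=\int_{\{y:\,d_y(x)<ay\}}\frac{dy}{y^2}.
\end{equation}
We write $h=h_6$, and note that $h\le h_3\le2h$. Finally, put
$\kappa(s)=8/\sinh(\pi s/2)$.

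\begin{Lemma}\label{phase}
For $x\notin E$,
\[
\frac{\varphi'(x)}\tau\le\frac1{h_3(x)}
+\int_0^{h_3(x)}\kappa\Big(\frac{d_y(x)}y\Big)\frac{dy}{y^2}.
\]
\end{Lemma}

\begin{proof}
Translate and dilate so that $x=0$ and $h_3(0)=1$. Then $d_y=d_y(0)\ge3$ for
$y\le1$. In the strip $0<\Im w<1$, let $\beta_d$ be twice the harmonic measure
of the part of the boundary where $|\Re w|\ge d$. By symmetry, $\beta_d(w)\ge1$
when $|\Re w|\ge d$. The map $w\mapsto e^{\pi(w-d)}$ shows that
$\partial_y\beta_d(0)=4/\sinh\pi d$. On the part of the strip outside $\ov L$,
consider the harmonic function
\[
v(w)=\frac1\tau\log\frac1{|\theta(w)|}-\Im w-\int_0^1\beta_{d_y}(w)\,dy\le1.
\]
At a point $w\in\partial L$ of the strip, $\beta_{d_y}(w)\ge1$ for $y>\Im w$,
so $v(w)\le0$. Hence $v^+$, extended by zero, is bounded and subharmonic in the
strip. It tends to zero at the upper edge. Since $\theta$ is inner, it also has
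vertical limit zero almost everywhere on $\R$. So $v\le0$. Differentiating at
$0$, and using that $d_y$ decreases in $y$, we get
\[
\frac{\varphi'(0)}\tau\le1+\int_0^1\frac{4\,dy}{\sinh\pi d_y}
\le1+\int_{1/2}^1\frac{8\,dy}{\sinh\pi d_y}
\le1+\int_{1/2}^1\kappa\Big(\frac{d_y}y\Big)\frac{dy}{y^2}.\qedhere
\]
\end{proof}

The pointwise bound $\varphi'\le\tau/h$ need not hold. It does hold on average,
with a gain wherever $h$ varies. To measure this gain, put
\[
\Gamma_y=\{x:3y\le d_y(x)<6y\},\qquad
\GG=\int_0^\infty\int_{\Gamma_y}G(x)\,dx\,\frac{dy}{y^2}.
\]

\begin{Lemma}\label{gain}
If the closures of the gaps of $K$ miss $E$, then
\[
\int G\Big(\frac1h-\frac{\varphi'}\tau\Big)dx\ge\frac\GG2-1 .
\]
\end{Lemma}

\begin{proof}
Note that $\kappa(3)<1/4$. By \eqref{layer} and Lemma \ref{phase}, the left
side is at least
\begin{equation}\label{split}
\frac34\GG-\int_0^\infty\int_{\{d_y\ge6y\}}G\,\kappa(d_y/y)\,dx\,\frac{dy}{y^2}.
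\end{equation}
Fix $y$ with $d_y<\infty$. The set $\{d_y\ge6y\}$ is contained in the
components $(a,a')$ of $\{d_y>0\}$ that have length at least $12y$. On the left
half of such a component, $d_y(x)=x-a$. In particular
$T=[a+4y,a+6y)\subset\Gamma_y$.

For $s\ge6$ we have $\kappa(s)(1+(s-4)^2)\le5\kappa(6)<1/150$. Put
$V_y(x)=\int\log^+(y/|x-t|)\,d\omega(t)$. For $x'\in T$, parts (ii) and (iii) of
Lemma \ref{G} give
\[
\int_{a+6y}^\infty G(x)\,\kappa\Big(\frac{x-a}y\Big)dx
\le\frac{\pi y}{150}\,G(x'+iy)\le\frac{\pi y}{60}\big(G(x')+V_y(x')\big).
\]
Average over $x'\in T$, treat the right halves in the same way, and sum. The
inner integral in \eqref{split} is then at most
$\frac14\int_{\Gamma_y}(G+V_y)\,dx$.

If $x\in\Gamma_y$, then $y/2\le h(x)<y$. If also $|x-t|<y$, it follows that
$y/3<h(t)<7y/6$. Hence
\[
\int_0^\infty\int_{\Gamma_y}V_y\,dx\,\frac{dy}{y^2}\le2\log\frac72<3 ,
\]
and the lemma follows.
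\end{proof}

\begin{proof}[Proof of Theorem \ref{upper}]
Put $N'=(N+2\tau)/2$ and $\ell=4\pi h/N'$. If $C$ is large, then $N'\ge300$.
So $\ell$ is $\frac1{100}$-Lipschitz and $20\ell\le h$.

Next we check that $h\le\tau$. If $h(x)>\tau$, then $12h(x)>2\pi$, and so
$|\Theta|\ge\eps$ on the annulus $e^{-h(x)}<|z|<1$. Thus $\Theta$ is a finite
Blaschke product of some degree $n\ge1$ with no zeros there. The mean of
$\log|\Theta|$ over a circle $|z|=t$ in the annulus is $n\log t$. This is less
than $\log\eps$ for $t$ near $e^{-h(x)}$, a contradiction. Therefore
$\ell<2\pi$, and $\ell$ is a scale function.

Fix $\gamma\in(N'/N,1)$, and suppose that $\int_Idx/\ell\ge\gamma$. Then some
$x\in I$ has $h(x)<y:=N|I|/4\pi$. So there is $w\in L$ with $\Im w<y$ and
$|\Re w-x|<6y$. The distance from $\Re w$ to the center of $I$ is less than
$6y+2\pi y/N\le2\pi y=N|I|/2$. Moreover $1-|e^{iw}|<y=Nm(I)/2$. Hence
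$e^{iw}\in S(NI)$, and \eqref{test} applies to $I$.

It remains to verify \eqref{excess}. Put $X_h=\int G\,dx/h=4\pi X/N'$. By Lemma
\ref{gain},
\begin{equation}\label{have}
\int G\Big(\frac1\ell-\frac{\varphi'}{2\pi}\Big)dx
\ge\frac{N'-2\tau}{4\pi}X_h+\frac\tau{4\pi}\GG-\tau .
\end{equation}
We claim that for every $M>0$, with an absolute constant $C_1$,
\begin{equation}\label{need}
W\le C_1\Big(\frac{X_h}M+\sqrt M\,\GG\Big)+C(M,N').
\end{equation}
Let $J\ne J_0$ and $h_J=h(c_J)$. Let $R$ be the largest number, not exceeding
$\min(\dist(c_J,K),Mh_J)$, such that $h_J/2\le h\le2h_J$ on $[c_J-R,c_J+R]$.
There are three cases.

If $R=Mh_J$, then \eqref{harnack} gives $\int_JG\,dx/h\gtrsim Mg_J$.

If $R=\dist(c_J,K)$, then $J$ is $\max(2,MN')$-short. Lemma \ref{short}(ii)
takes care of all such gaps.

Otherwise, $h$ equals $h_J/2$ or $2h_J$ at one of the points $c_J\pm R$. Then
$R\ge3h_J$, and there is $x_1$ with $|x_1-c_J|=R-h_J$ such that either
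$h(x_1)\le\frac23h_J$ or $h(x_1)\ge\frac{11}6h_J$. Let $y$ lie strictly between
$h(x_1)$ and $h_J$. Then $d_y-6y$ is negative at exactly one of $x_1$ and
$c_J$, so $d_y=6y$ at some point between them. Move from this point towards the
nearest zero of $d_y$. We find an interval of length $h_J/2$ in $\Gamma_y$ on
which $|x-c_J|\le R-h_J/2$. On this interval $G\ge g_J/(2\sqrt M)$, by
\eqref{harnack}. Integrating in $y$, we see that $J$ contributes
$\gtrsim g_J/\sqrt M$ to $\GG$. This proves \eqref{need}.

Now choose $\sqrt M=\tau/(4\pi C_1B)$. If the constant $C$ of the theorem is
large enough, then
\[
\frac{N'-2\tau}{4\pi}\ge\frac{2C_1B}M=\frac{32\pi^2C_1^3B^3}{\tau^2}.
\]
Then \eqref{have} and \eqref{need} give \eqref{excess} with
$\eta=(N'-2\tau)/(2N')$. Proposition \ref{criterion} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{nyquist}]
Write $d(x)=d_\Theta(e^{ix})$. Define $\ell=2\pi\sqrt\gamma/(\varphi'+A/d)$ off
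$E$, and $\ell=0$ on $E$. If $\Theta$ has zeros $a_k$ and singular measure
$\nu$, then
\[
|\Theta'(\zeta)|=\sum_k\frac{1-|a_k|^2}{|\zeta-a_k|^2}
+2\int\frac{d\nu(\xi)}{|\zeta-\xi|^2},\qquad\zeta\in\T\setminus\sigma(\Theta).
\]
Termwise differentiation gives $|(\log\ell)'|\le2/d$. Since $\ell\le2\pi d/A$,
we get $|\ell'|\le4\pi/A$. Comparing the factorization of $\Theta$ with the same
formula gives
\[
\log\frac1{|\Theta(z)|}\lesssim(1-|z|)\,|\Theta'(\zeta)|,
\qquad|z-\zeta|\le d_\Theta(\zeta)/2 .
\]
As $\ell\varphi'\le2\pi$, it follows that $\ell$ is a scale function when $A$ is
large. The arcs in the theorem are those with $\int_Idx/\ell\ge\sqrt\gamma$, and
\[
\int G\Big(\frac1\ell-\frac{\varphi'}{2\pi}\Big)dx
=(1-\sqrt\gamma)X+\frac A{2\pi}\int\frac Gd\,dx .
\]

Let $M\ge e^2$, $J\ne J_0$ and $R=\dist(c_J,K)$. If $R\ge d(c_J)/2$, then
$\int_JG\,dx/d\gtrsim g_J$ by \eqref{harnack}. Otherwise
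$|\log(\ell/\ell(c_J))|\le2$ on $[c_J-R,c_J+R]$. In that case either $J$ is
$M$-short, or $R>M\ell(c_J)$ and $\int_JG\,dx/\ell\gtrsim Mg_J$. Hence
\[
W\le C_1\Big(\int\frac Gd\,dx+\frac XM\Big)+C(M),
\]
with $C_1$ absolute. If $A\ge2\pi C_1B$ and $M$ is large, then \eqref{excess}
holds, and Proposition \ref{criterion} applies.
\end{proof}

\section{Sharpness -- proof of Theorem \ref{lower}}\label{sharp}

We now reverse the argument. We build many gaps, each of which loses less than
it gains through \eqref{entropy}. In this section $x_0=0$, $J_0=(-1,1)$ and
$d(x)=\dist(x,K)$.

\begin{Lemma}\label{sets}
There are sets $K$, with $W$ arbitrarily large, such that
\begin{equation}\label{sqrt}
G(x)\lesssim g_J\sqrt{d(x)/|J|},\qquad x\in J\ne J_0,
\end{equation}
with an absolute constant, and $G\le2G^0$ on $J_0$. Here $G^0$ is the Green
function for $K^0=\R\setminus J_0$.
\end{Lemma}

\begin{proof}
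Suppose that $K^k$ is given, with Green function $G^k$. Choose finitely many
disjoint compact intervals in the interior of $K^k$ which carry at least half of
$\int_{K^k}dx/x^2$. Divide each of them into $2n+1$ equal parts, and remove the
interiors of the even-numbered parts. This defines $K^{k+1}$. For large $n$,
$\int_{K^{k+1}}dx/x^2\le\frac45\int_{K^k}dx/x^2$.

A new gap $J$, with midpoint $x_J$, satisfies $3J\setminus J\subset K^{k+1}$.
Near each endpoint, open the slit by a square root and reflect. Harnack's
inequality then gives
\[
G^{k+1}(x)\lesssim G^{k+1}(x_J)\sqrt{\dist(x,\partial J)/|J|},\qquad x\in J.
\]
By Harnack's inequality and Lemma \ref{G}(ii), also
$G^{k+1}(x_J)\lesssim\omega^{k+1}(3J)$. Hence $\int_{K^k}G^{k+1}dx\to0$ as
$n\to\infty$.

For $w$ in an old gap, $G^{k+1}(w)-G^k(w)$ is the integral of $G^{k+1}$ against
harmonic measure of $\C\setminus K^k$ at $w$. On the chosen intervals, this
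measure has density
\[
\frac1{\pi^2}\int\frac{G^k(x,w)}{(x-t)^2}\,dx\lesssim_kG^k(i,w)
\lesssim G^k(0,w)=G^k(w).
\]
Here we used parts (ii) and (iii) of Lemma \ref{G}, with pole $w$. So we can fix
$n$ so large that $G^k\le G^{k+1}\le(1+2^{-k-2})G^k$ on the old gaps.

Every $K=K^k$ then satisfies the two stated bounds. By \eqref{green},
$0\le v_K\le G(1/2)\le2G^0(1/2)$. Hence \eqref{jensen} with $\psi=1$ shows that
$W\to\infty$ as $k\to\infty$.
\end{proof}

Let $\II$ be a family of closed intervals, or arcs, with disjoint interiors.
Starting from Lebesgue measure, move the mass of each member of $\II$, in equal
halves, to its two endpoints. Call the resulting measure $m_\II$. For arcs,
\begin{equation}\label{half}
m_\II(I)\ge m(I)/2\quad\text{if $I$ is not contained in a member of $\II$},
\end{equation}
since $I$ then contains an endpoint of each member that it meets. For an
interval $I$, put $Q(I)=I\times[0,|I|/4\pi]$.

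\begin{Proposition}\label{block}
Let $1<p<\infty$ and $\tau\ge\log2$. There is $\delta\gtrsim_p\tau^{-3}$ such
that the following holds with $N_1=2\tau(1+2\delta)$. For every $\eta>0$ there
are a finite Blaschke product $\theta$ in $\C_+$, a nonzero rational function
$f\in H^p(\C_+)\cap\theta\ov{H^p(\C_+)}$, and a finite family $\II$ of compact
intervals with disjoint interiors, such that
\[
|\theta|>\eps\ \text{ on }\bigcup_{I\in\II}Q(N_1I),\qquad
\int|f|^p\,dm_\II\le\eta\int_\R|f|^p\,dx .
\]
\end{Proposition}

\begin{proof}
Let $T$ be a large number depending only on $p$, and put
\[
\Lambda=T\tau,\qquad\nu=\lceil T\Lambda^3\rceil,\qquad\delta=1/(T\nu).
\]
Take $K$ from Lemma \ref{sets}. In Steps 1--3 the implicit constants are
absolute.

\smallskip\noindent\emph{Step 1: a model for $\theta$.}
For each gap $J$, including $J_0$, put $\lambda=2\pi\nu/|J|$ and
$Y=\Lambda/\lambda$. Divide $J$ into $\nu$ equal parts, and place a zero at
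height $Y$ above the midpoint of each part. Let $\theta_0$ be the Blaschke
product with all these zeros. Let $b_0$ be the outer function with modulus
$e^{-\Lambda}$ on $K$ and $1$ on the gaps. The function $b=\theta_0b_0$ continues
meromorphically to $\C\setminus K$ by reflection. Near the gaps
$b=e^{i\varphi}$, where
\[
\varphi'(w)=\sum_{\theta_0(a)=0}\frac{2\Im a}{(w-a)(w-\ov a)}
+\frac\Lambda\pi\int_K\frac{dt}{(w-t)^2}.
\]

Fix $x\in J$, and write $d=d(x)$ and $d_*=\min(d,Y)$. Complete the row of zeros
above $J$ to an infinite periodic row. If $a$ is one of its zeros, the sum over
the whole row is
\[
\frac{\lambda\sinh\Lambda}{\cosh\Lambda-\cos\lambda(w-\Re a)}
=\lambda\big(1+O(e^{-\Lambda/2})\big),\qquad|\Im w|\le Y/2 .
\]
For each added zero, and for each zero above another gap, $2\Im a$ is
$\Lambda/\pi$ times the length of the part lying below $a$. These parts lie
outside $J$. By the convexity of $t\mapsto(x-t)^{-2}$, the difference between
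$\varphi'$ and the periodic sum is therefore $O(\Lambda/d)$ in $D(x,3d/4)$.
Cauchy's estimate gives an absolute constant $C_2\ge1$ such that
\begin{equation}\label{osc}
|\varphi'(w)-\varphi'(x)|\le
e(x):=C_2\Big(\lambda e^{-\Lambda/2}+\frac{\Lambda d_*}{d^2}\Big),
\qquad|w-x|\le d_*/2 .
\end{equation}
Also $\lambda\lesssim\varphi'(x)\lesssim\lambda+\Lambda/d$. The lower bound
comes from the zeros above $J$ within horizontal distance $Y$ of $x$. Define
\[
n=(1+3\delta)\frac{\varphi'+e}{2\pi}.
\]
Then $n\asymp\Lambda/d_*$ and $|n'|\lesssim n/d_*$.

\smallskip\noindent\emph{Step 2: the intervals.}
Let $I\subset J$ be an interval with $\int_In\,dx=1$. Choose $x\in I$ with
$n(x)|I|=1$. Then $N_1|I|\lesssim d_*/T$, so $Q(N_1I)\subset D(x,d_*/2)$ when $T$
is large. By \eqref{osc}, for $w\in Q(N_1I)$,
\begin{equation}\label{safe}
\log\frac1{|b(w)|}=\Im\varphi(w)\le\frac{N_1|I|}{4\pi}\big(\varphi'(x)+e(x)\big)
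=\tau\,\frac{1+2\delta}{1+3\delta}<\tau .
\end{equation}
Let $\Psi_J$ be the primitive of $n$ on $J$ which vanishes at the midpoint. For
$t_J\in\R$, define points $x_{J,k}=x_{J,k}(t_J)$ by $\Psi_J(x_{J,k})=k+t_J$,
$k\in\Z$. They approach the ends of $J$ at a geometric rate. Estimate
\eqref{safe} applies to the intervals between consecutive points.

\smallskip\noindent\emph{Step 3: the cost of a gap.}
We claim that, for $J\ne J_0$ and every $t_J$,
\begin{equation}\label{cost}
\sum_kG(x_{J,k})-\frac1{2\pi}\int_JG\varphi'\,dx\le\frac{g_J}{2p}.
\end{equation}
Rescale so that $|J|=1$. Then $\lambda=2\pi\nu$ and $Y=\Lambda/(2\pi\nu)$. By
\eqref{sqrt},
\[
\int_JG\Big(n-\frac{\varphi'}{2\pi}\Big)dx
\lesssim g_J\big(\delta\nu+\nu e^{-\Lambda/2}+\Lambda\sqrt Y\big).
\]
With braces denoting the fractional part, integration by parts gives
\[
\sum_kG(x_{J,k})-\int_JGn\,dx=\int_JG'\big(\{\Psi_J-t_J\}-\tfrac12\big)dx .
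\]
Since $G$ is positive and harmonic in $D(x,d)$, \eqref{sqrt} implies
$|G'|\lesssim g_Jd^{-1/2}$ and $|G''|\lesssim g_Jd^{-3/2}$. So the part of the
last integral where $d<Y$ is $O(g_J\sqrt Y)$. Where $d\ge Y$ we have
$n\asymp\lambda$, and the function $(\{\Psi_J-t_J\}-\frac12)n$ has a bounded
primitive. A second integration by parts bounds this part by a constant times
\[
\sup_{d\ge Y}\frac{|G'|}n+\int_{d\ge Y}\Big|\Big(\frac{G'}n\Big)'\Big|dx
\lesssim\frac{g_J}\Lambda .
\]
The left side of \eqref{cost} is therefore at most a constant times
\[
g_J\big(\delta\nu+\nu e^{-\Lambda/2}+\Lambda^{3/2}\nu^{-1/2}+\Lambda^{-1}\big).
\]
The bracket tends to zero as $T\to\infty$, uniformly in $\tau\ge\log2$. We fix
$T$ so that \eqref{cost} holds.

In $J_0$ we take $t_{J_0}=1/2$. There $n\asymp_{p,\tau}1/d$ and $G\le2G^0$.
Hence $\sum_kG(x_{J_0,k})\le C(p,\tau)$.

\smallskip\noindent\emph{Step 4: a model for $f$.}
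Let $\psi(x)$ be a truncation from above of $\rho(1/x)$. It is positive and
continuous on $K\cup\{\infty\}$, and $\int_K\psi\,dx/x^2\le1$. By
\eqref{entropy}, we can arrange that $\int\log\psi\,d\omega\ge W-2$. Let $H$ be
the bounded harmonic function in $\C\setminus K$ with boundary values
$\frac1p\log\psi$. Put
\[
U(w)=H(w)+\frac1{2\pi}\int G(w,t)\varphi'(t)\,dt
-\sum_{J,k}G(w,x_{J,k})-2G(w,\tfrac12).
\]
The integral is bounded. Indeed, the part of $\varphi'$ coming from $\theta_0$
is bounded, and the part coming from $b_0$ is the Laplacian of the bounded
subharmonic function $\log^+|b_0|$. So $U$ is bounded above. It is symmetric
about $\R$, and tends to $\frac1p\log\psi$ at interior points of $K$.

The function $U+\log^+|b|$ is harmonic in $\C\setminus K$, apart from
logarithmic singularities with integer coefficients. We now choose the $t_J$ so
that it equals $\log|F_0|$ for a single-valued meromorphic function $F_0$.

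Number the gaps other than $J_0$ as $J_1,\dots,J_q$. Let $K_i$ be the part of
$K\cup\{\infty\}$ crossed in going to the right from $J_0$ to $J_i$. Let
$\omega_i(w)$ be its harmonic measure at $w$. Modulo $2\pi$, the period of the
conjugate of $G(\cdot,x)$ around $K_i$ is $\pm2\pi\omega_i(x)$. So the
corresponding period for $U+\log^+|b|$ is a constant plus $\pm2\pi\Pi_i(t)$,
where
\[
\Pi_i(t)=\sum_{j=1}^q\sum_k
\big[\omega_i(x_{J_j,k}(0))-\omega_i(x_{J_j,k}(t_j))\big],\qquad t\in\R^q .
\]
The series converges locally uniformly, because $\omega_i$ is H\"older
continuous. If $t_j$ is increased by $1$, the change in the sum telescopes. It
equals the difference between the values of $\omega_i$ at the left and right
ends of $J_j$, which is $1$ if $i=j$ and $0$ otherwise. Thus $\Pi(t)-t$ is
continuous and periodic, hence bounded. By Brouwer's fixed point theorem, $\Pi$
maps $\R^q$ onto $\R^q$. So all the periods can be made to lie in $2\pi\Z$.

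Put $F=F_0/(w-\frac12)^2$. Then $F\in H^p(\C_+)$ and $F/b\in H^p(\C_-)$, and
these two functions have equal moduli at conjugate points. Moreover, $F$
vanishes at all the $x_{J,k}$, and
\[
\int_K|F|^p\,dx\lesssim_p\int_K\psi\,\frac{dx}{x^2}\le1 .
\]
By Step 3,
\[
U(0)\ge\frac Wp-\frac W{2p}-C(p,\tau).
\]
The function $|b|$ is bounded below near $0$, uniformly in $K$. So the sub-mean
value inequality gives $\|F\|_p\gtrsim_{p,\tau}|F(0)|\gtrsim_{p,\tau}e^{W/2p}$.

Given $\eta'>0$, take $W$ large. We can then choose a finite family $\II$ of
intervals $[x_{J,k},x_{J,k+1}]$ such that
\begin{equation}\label{small}
\int_{\R\setminus\bigcup\II}|F|^p\,dx\le\eta'\int_\R|F|^p\,dx .
\end{equation}

\smallskip\noindent\emph{Step 5: rational approximation.}
Let $\theta_j$ be $\theta_0$ times the Blaschke product with zeros
$k/j+i\Lambda/(2\pi j)$, where $k/j\in K\cap[-j,j]$. The logarithmic derivatives
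of these last products are, up to a negligible error, Riemann sums for
$b_0'/b_0$. So, with suitable unimodular factors, $\theta_j\to b$ uniformly on
compact subsets of $\ov{\C_+}\setminus K$. By \eqref{safe}, $|\theta_j|>\eps$ on
$Q(N_1I)$ for all $I\in\II$, once $j$ is large.

Let $F_+$ and $b$ denote boundary values from above, and let $F_-$ be the
boundary value of $F/b$ from below. Choose $u,v\in L^p(\R)$ with
\[
u+bv=F_+,\qquad\ov bu+v=F_- .
\]
On the gaps, $u=F$ and $v=0$ will do. On $K$ we have $|b|=e^{-\Lambda}\le1/2$,
so there is a unique solution, and $|u|+|v|\lesssim|F_+|$.

Put $k_j=u+\theta_jv$, and let $P_\pm$ be the Riesz projections. Then
\[
P_-k_j=P_-\big((\theta_j-b)v\big)\to0,\qquad
P_+(\ov{\theta_j}k_j)=P_+\big((\ov{\theta_j}-\ov b)u\big)\to0
\]
in $L^p$. Indeed, for rational $u$ and $v$ this follows from the locally uniform
convergence of $\theta_j$ in $\C_+$, and the general case follows by density.
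The functions
\[
f_j=k_j-P_-k_j-\theta_jP_+(\ov{\theta_j}k_j)
\]
belong to $H^p\cap\theta_j\ov{H^p}$, and so they are rational. They converge to
$F$ in $L^p(\R\setminus K)$, and $\limsup\int_K|f_j|^p\lesssim_p\int_K|F|^p$.
By Lemma \ref{local}, they form a normal family near each point of a gap. Hence
$f_j(x_{J,k})\to F(x_{J,k})=0$. In view of \eqref{small}, the proposition
follows by taking $\eta'$ small and $j$ large.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lower}]
It is enough to treat $N=2\tau(1+\delta)$, since decreasing $N$ weakens
\eqref{test}. Let $\theta_j$, $f_j$ and $\II_j$ be given by Proposition
\ref{block} with $\eta=1/j$. Choose disjoint disks $V_j$ centered at points
$\xi_j\in\T$. Map $\C_+$ onto $\D$ by
\[
T_j(w)=\xi_j\,\frac{1+is_jw/2}{1-is_jw/2},
\]
and put $\Theta_j=\theta_j\circ T_j^{-1}$ and $g_j=f_j\circ T_j^{-1}$. As
$s_j\to0$, the following hold.
\begin{itemize}
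\item[(a)] $T_j(w)=\xi_j\exp(is_jw+O(s_j^3))$ on compact sets. Since $N<N_1$,
eventually $S(NT_j(I))\subset T_j(Q(N_1I))\subset V_j$ for all $I\in\II_j$.
\item[(b)] On $\D^-\setminus V_j$, $|\Theta_j|\to1$ uniformly and $g_j=O(s_j)$.
\item[(c)] $\frac{2\pi}{s_j}\int|g_j|^p\,dm\to\int|f_j|^p\,dx$ and
$\frac{2\pi}{s_j}\int|g_j|^p\,dm_{T_j\II_j}\to\int|f_j|^p\,dm_{\II_j}$.
\end{itemize}
Let $\II=\bigcup_jT_j\II_j$ and $\mu=m_\II$. Choose the $s_j$ successively, and
small enough that $\Theta=z\prod_j\Theta_j$, with normalized factors, is a
Blaschke product satisfying
\begin{equation}\label{free}
|\Theta|\ge\eps\quad\text{on }S(NI),\qquad I\in\II .
\end{equation}
This is possible because $|\theta_j|>\eps$ on the compact sets in (a). On the
windows of the $j$th family, the earlier factors have modulus close to $1$ when
$s_j$ is small, and the later factors are handled by (b).

Each $g_j$ is rational, and $\Theta\ov{g_j}\in zH^\infty$. So
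$g_j\in\KT\cap C(\D^-)$. By (b), the other families contribute
$O(s_j^p)=o(s_j)$ to $\int|g_j|^p\,d\mu$. By (c), we may therefore also require
that $\int|g_j|^p\,d\mu\le\frac2j\int|g_j|^p\,dm$. Thus \eqref{RE} fails.

By \eqref{free}, an arc occurring in \eqref{test} is not contained in a member
of $\II$. So \eqref{half} gives \eqref{test}.

Finally, let $f\in\KT\cap C(\D^-)$, with lift $F$. Since $N\ge2\log2>1$,
\eqref{free} and Lemma \ref{local} give
$|F(\alpha)|^{p/2}\lesssim\inf_I\MM|F|^{p/2}$ at each endpoint $\alpha$ of each
$I\in\II$. Square, multiply by $|I|$ and sum. The maximal theorem then yields
the direct embedding.
\end{proof}

\begin{Remark}\label{endpoint}
Theorem \ref{nyquist} fails for $p=2$ and $\gamma=1$, for every $A$. Take
$\Theta(z)=\exp(-\frac{1+z}{1-z})$. Under the Cayley transform, $\KT$ becomes the
space of $L^2(\R)$ functions with spectrum in $[0,1]$. The measure
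$(|\Theta'|+A/d_\Theta)\,dm$ becomes $(1+A/|x+i|)\,dx/2\pi$. Consider
\[
q(x)=(x+i)^{-1}(1-\varrho e^{ikx})^{-1/4},\qquad k\ge1,\quad0<\varrho<1 .
\]
The functions $|q|^2$ are uniformly integrable, also at infinity, and
$\|q\|_2\gtrsim1$. As $\varrho\to1$, $(\arg q)'\to(1+x^2)^{-1}-k/8$ locally
uniformly off $\frac{2\pi}k\Z$. So for each $j$ we can find $q=q_j$ and a finite
union $\Gamma_j\subset\R\setminus\{0\}$ of compact intervals such that
\[
\int_{\R\setminus\Gamma_j}|q_j|^2\,dx<\frac1j,\qquad
q_j\ne0\ \text{ and }\ {-2}(\arg q_j)'>\frac A{|x|}\ \text{ on }\Gamma_j .
\]
By approximation, we may assume that $\widehat{q_j}\in C_c^\infty(0,\infty)$.

For large $R_j$, the function $f_j(x)=q_j(x/R_j)+e^{ix}\ov{q_j(x/R_j)}$ has
spectrum in $[0,1]$, and $\|f_j\|_2^2=2R_j\|q_j\|_2^2$. It vanishes where
$x-2\arg q_j(x/R_j)\in\pi+2\pi\Z$. Each interval $I\subset R_j\Gamma_j$ between
consecutive such points has $\int_I(1+A/|x|)\,dx<2\pi$.

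Take the sets $R_j\Gamma_j$ disjoint, and let $\II$ consist of the corresponding
arcs, for all $j$. By \eqref{half}, $\mu=m_\II$ satisfies the hypothesis with
$\gamma=1$. All the intervals have length at most $2\pi$, and
$|f_j(x)|\le2|q_j(x/R_j)|$. Comparing Riemann sums with integrals, we see that
the transplant of $f_j$ to the disk has squared $L^2(\mu)$ norm $O(R_j/j)$,
provided $R_j$ is large. So \eqref{RE} fails.
\end{Remark}

\end{document}
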